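\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Mreg}{M^{\mathrm{reg}}}
\newcommand{\Vreg}{V^{\mathrm{reg}}}

\title[Logarithmic bi-flat structures and reflection groups]{The classification of logarithmic bi-flat F-structures on the orbit spaces of complex reflection groups}
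\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We classify the bi-flat F-structures on the regular orbit space of an irreducible complex reflection group whose dual connection and dual product are of Dunkl--Kohno type. We do not prescribe the weights or the unit, and we do not assume polynomiality. Arsie and Lorenzoni recently proved that a well generated group with $k$ orbits of reflecting hyperplanes has a family of such structures with $k-1$ parameters. We show that a family of this dimension exists for every irreducible group except $G_{12}$, $G_{22}$ and $G_{31}$, and that these three groups have no such structure at all. The family can be chosen polynomial if and only if the group is well generated. In that case it is unique, it is given by one construction valid for all these groups, and it contains every generically semisimple polynomial structure with radial Euler field whose discriminant is the reflection discriminant.
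\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite irreducible reflection group acting on $V=\C^n$, with $n\ge2$. We write $\cH$ for its set of reflecting hyperplanes, or mirrors, and $\Vreg$ for their complement. We set $M=V/G$ and $\Mreg=\Vreg/G$, and we call $M\setminus\Mreg$ the discriminant. For a Coxeter group, the work of Saito \cite{Sa} and Dubrovin \cite{DCoxeter} makes $M$ a polynomial Frobenius manifold, whose almost dual is a sum over the mirrors \cite{Dalm}. For complex groups one gives up the metric and works with bi-flat F-manifolds \cite{ALDE}. These carry a natural flat structure $(\nabla,\circ,e)$ and a dual one $(\nabla^*,*,E)$. Kato, Mano and Sekiguchi \cite{KMS2} found a polynomial natural structure on $M$ whenever $G$ is well generated, that is, generated by $n$ reflections.

Arsie and Lorenzoni \cite{ALrefl} proposed to start from the dual side. Let $\alpha_H$ be a linear form with kernel $H$, and let $\pi_H$ be the projection onto $H^\perp$ for an invariant Hermitian form. A \emph{weight} is a $G$-invariant function $\cH\to\C$. An example is the order $\ell_H$ of the pointwise stabilizer $G_H$. We call a bi-flat structure on $\Mreg$ \emph{logarithmic} if on $\Vreg$ we have
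\begin{equation}\label{eq:log}
X*Y=\sum_{H\in\cH}\sigma_H\frac{\alpha_H(X)}{\alpha_H}\pi_H(Y),\qquad
\nabla^*_XY=\partial_XY-\sum_{H\in\cH}\tau_H\frac{\alpha_H(X)}{\alpha_H}\pi_H(Y)
\end{equation}
for two weights $\sigma$ and $\tau$, where $\partial$ is the trivial connection. Remark~\ref{rem:log} explains the name. The Euler field $E$ is then a multiple of the radial field $\cE$, and $\sum_H\tau_H=n$. The structure is determined by $(\sigma,\tau,e)$, and we identify structures that differ only by a constant factor in $e$. A \emph{complete family} is a pair $(\sigma,e)$ that defines a logarithmic structure for every weight $\tau$ with $\sum_H\tau_H=n$. It has $|\cH/G|-1$ parameters.

Arsie and Lorenzoni conjectured that every well generated group has a complete family whose natural structures are polynomial on $M$ \cite{ALrefl,ALsurvey}. They proved this in \cite[Theorem~1.1]{AL26}. For groups with two orbits of mirrors their proof goes through the list of groups. It uses a superpotential for $G(m,1,n)$, an explicit vector potential for $F_4$, and the computations of \cite{ALrefl,Bn} in ranks two and three. We remove the hypothesis on $G$ and determine the exact range of both parts of their conclusion.

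\begin{theorem}\label{thm:intro}
Let $G$ be an irreducible complex reflection group of rank $n\ge2$.
\begin{enumerate}
\item[(i)] If $G$ is not one of $G_{12},G_{22},G_{31}$, then $\Mreg$ carries a complete family. For these three groups it carries no logarithmic bi-flat structure.
\item[(ii)] There is a complete family all of whose natural structures extend polynomially to $M$ if and only if $G$ is well generated. This family is unique and has $\sigma=\ell$. It contains every generically semisimple polynomial flat F-structure on $M$ with a linear Euler field $E\in\C\cE$ such that the zero set of $\det(E\circ)$ is the discriminant.
\end{enumerate}
\end{theorem}

Part (i) follows from a list of all logarithmic structures, including those that lie in no complete family. For $G(m,p,n)$ with $p<m$ we write a weight as $\kappa=(\kappa_0,\kappa_1)$, where $\kappa_0$ is its value on the mirrors $p_j=0$ and $\kappa_1$ is its value on the mirrors $p_i=\zeta p_j$. We also set
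\begin{equation}\label{eq:F}
z_j=p_j^m,\qquad F(z)=\prod_{j=1}^n(z-z_j)=\sum_{j=0}^na_jz^{n-j}.
\end{equation}

\begin{theorem}\label{thm:class}
The logarithmic bi-flat structures of the irreducible groups of rank $n\ge3$ are exactly those of Table~\ref{tab:main}. Those of the groups of rank two are given by Theorem~\ref{thm:ranktwo}.
\end{theorem}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\toprule
group & $\sigma$ & $e$ & $\tau$\\
\midrule
one orbit, $G\ne G_{31}$ & $\ell$ & $\partial_{x_n}$ & $n/|\cH|$\\
\midrule
$G(m,p,n)$, $p<m$ & $(m(1-k),2)$, $0\le k<n$ & $\partial_{a_{n-k}}$ & arbitrary\\
 & $(m,0)$ & $\sum_j\partial_{z_j}$ & arbitrary\\
 & $(2m,2)$ & $a_n^{-1}\sum_{j=1}^n(n+2-j)a_{j-1}\partial_{a_j}$ & $\tau_1=\frac2{n+1}$\\
 & $(mk,0)$, $k\ne0,1$ & $\sum_jz_j^{1-k}\partial_{z_j}$ & $\tau_1=0$\\
\midrule
$F_4$ & $(2,2)$ & $\partial_{x_4}$ & arbitrary\\
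 & $(2,0)$ or $(0,2)$ & the unit of the subgroup $D_4$ & arbitrary\\
\midrule
$G_{26}$ & \multicolumn{3}{l}{the structures of $G(2,1,3)$, under the isomorphism of the orbit spaces}\\
$G_{31}$ & \multicolumn{3}{l}{none}\\
\bottomrule
\end{tabular}
\medskip
\caption{The logarithmic structures in rank $n\ge3$. Here $k$ is an integer, $x_n$ is the basic invariant of largest degree, and $\sum_H\tau_H=n$ in every row.}
\label{tab:main}
\end{table}

In rank at least three there are thus $n+1$ complete families for $G(m,p,n)$ with $p<m$, four for $G_{26}$ and three for $F_4$.

Several entries of the table have appeared before. The families with $\sigma=(m,2)$ and $\sigma=(0,2)$ are the polynomial and Laurent families of \cite{AL26}. Frobenius structures for $B_n$ and $D_n$ with other units were found by Zuo \cite{Zuo} and by Arsie, Lorenzoni, Mencattini and Moroni \cite{ALMM}. The latter paper also varies $\sigma$ and $e$ for $B_2$, under the assumption that the natural flat coordinates are basic invariants. The family with $\sigma=(m,0)$ is the bi-flat structure of the $\epsilon$-system \cite{ALDE,Lo}. The closest earlier classification is that of Konishi, Minabe and Shiraishi \cite{KMS}. They treat all irreducible groups, but they require the pencil $\nabla^*+\nu*$ to contain the trivial connection and they normalize $E$ by the largest degree. Under these conditions $\tau$ is not a parameter, and there is no structure for $G_{12}$, $G_{13}$, $G_{22}$ and $G_{31}$. Theorem~\ref{thm:intro} shows that the obstruction persists for all weights for three of these groups, and disappears for $G_{13}$.

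Our proofs rest on the fact, observed in \cite[Section~2.4]{KMS}, that $e$ takes flat functions of one member of the dual pencil to flat functions of another. In Section~\ref{sec:unit} we use it to find the order of $e$ along each mirror, and to study $e$ near a line $\Lambda$ with irreducible stabilizer. If the sum of the weights $\sigma_H$ of the mirrors through $\Lambda$ is positive, the leading term of $e$ is a unit for the stabilizer. If the sum is negative, we obtain linear equations for $\tau$. This alternative gives an induction on the rank. In rank two the problem becomes that of finding transformations of the hypergeometric equation with a free parameter. The coverings that occur there are classical \cite{Go,Vi}, but we derive the list that we need directly.

Section~\ref{sec:prelim} contains the background. In Section~\ref{sec:well} we construct and characterize the polynomial family. That section uses nothing about well generated groups beyond Theorem~\ref{thm:Bessis}, so it also gives a proof of the conjecture that treats all these groups at once. Section~\ref{sec:two} deals with rank two and Section~\ref{sec:higher} with higher rank.

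\section{Preliminary material}\label{sec:prelim}

\subsection{Flat and bi-flat structures}

All objects are holomorphic. A \emph{flat F-structure} $(\nabla,\circ,e)$ consists of a connection and a product on the tangent bundle such that $\nabla+\lambda\circ$ is flat and torsion free for all $\lambda$, together with a parallel unit $e$. A \emph{linear Euler field} is a vector field $E$ with $\nabla\nabla E=0$ and $\Lie_E\circ=\circ$. We write $L=E\circ$ and $Q=\nabla E$. Where $L$ is invertible, the formulas
\begin{equation}\label{eq:dual}
X*Y=L^{-1}(X\circ Y),\qquad \nabla^*_XY=\nabla_XY-Q(X*Y)
\end{equation}
define a second flat F-structure $(\nabla^*,*,E)$, and the pair is called a \emph{bi-flat structure}. We shall use the following converse.

\begin{theorem}[{\cite[Section~3]{KMS}}]\label{thm:KMS}
Let $(\nabla^*,*,E)$ be a flat F-structure and let $e$ be a vector field such that $e*$ is invertible. Then $(\nabla^*,*,E)$ is the dual part of a bi-flat structure with unit $e$ if and only if
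\begin{equation}\label{eq:KMS}
(\Lie_e*)(X,Y)=-e*X*Y,\qquad(\Lie_e\nabla^*)(X,Y)=-\nabla^*_{X*Y}e .
\end{equation}
In this case $L=(e*)^{-1}$, $X\circ Y=L(X*Y)$ and $\nabla_XY=\nabla^*_XY-\nabla^*_{X\circ Y}e$.
\end{theorem}

The flow of $e$ preserves $\nabla$, $\circ$ and $Q$, and $\Lie_eL=\Id$. Where $\circ$ is semisimple, the eigenvalues $u_1,\dots,u_n$ of $L$ are canonical coordinates. This means that
\begin{equation}\label{eq:can}
e=\sum_i\partial_{u_i},\qquad E=\sum_iu_i\partial_{u_i},\qquad
X*Y=\sum_i\frac{du_i(X)\,du_i(Y)}{u_i}\,\partial_{u_i}.
\end{equation}
Thus the characters of $*$, that is, the unital homomorphisms from the tangent algebra to $\C$, are the forms $d\log u_i$. For $i\ne j$ we have $\nabla^*_{\partial_{u_i}}\partial_{u_j}=\nabla_{\partial_{u_i}}\partial_{u_j}$. The components of this field are therefore invariant under $e$ and homogeneous of degree $-1$ in $u$.

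A function $P$ is \emph{flat} for a connection $D$ if its Hessian $D\,dP$ vanishes.

\subsection{The connections of Dunkl and Kohno}

For a weight $\kappa$ set
\[
A^\kappa(X,Y)=\sum_H\kappa_H\frac{\alpha_H(X)}{\alpha_H}\pi_H(Y),\qquad
D^\kappa=\partial-A^\kappa,\qquad\bar\kappa=\frac1n\sum_H\kappa_H .
\]
Every $D^\kappa$ is flat and torsion free \cite{CHL}. It has the parallel volume form
\begin{equation}\label{eq:vol}
\prod_H\alpha_H^{-\kappa_H}\,dp_1\wedge\dots\wedge dp_n ,
\end{equation}
where $p_1,\dots,p_n$ are linear coordinates. Schur's lemma gives $A^\kappa(\cE,Y)=\bar\kappa Y$. Hence $\nabla^*=D^\tau$ and $*=A^\sigma$ form a flat F-structure if and only if $\bar\tau=1$ and $\bar\sigma\ne0$. In this case $E=\cE/\bar\sigma$ and $\nabla^*+\nu*=D^{\tau-\nu\sigma}$. Unless we say otherwise, degrees refer to $\cE$. We have
\begin{equation}\label{eq:hom}
(D^\kappa dP)(Y,\cE)=Y\bigl(\cE P-(1-\bar\kappa)P\bigr).
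\end{equation}
If $\bar\kappa\ne1$, every flat function therefore becomes homogeneous of degree $1-\bar\kappa$ after the addition of a constant. Conversely, a function of this degree is flat as soon as its Hessian vanishes on a complement of $\cE$. It is also flat if the off-diagonal entries of its Hessian vanish in a frame in which no component of $\cE$ is zero.

Near a generic point of $H$, we call coordinates $(t,y_2,\dots,y_n)$ \emph{adapted} if $G_H$ fixes the $y_j$ and multiplies $t$ by roots of unity. Then $H=\{t=0\}$, and $(t^{\ell_H},y)$ are local coordinates on $M$. The argument of the next lemma is taken from the proof of \cite[Theorem~5.1]{AL26}.

\begin{lemma}\label{lem:polar}
Let $B$ be a tensor of type $(1,2)$ on $\Vreg$ whose coefficients are homogeneous of degree $-1$. Suppose that near a generic point of each $H$ the tensor $B-\kappa_H\,t^{-1}dt\otimes dt\otimes\partial_t$ is holomorphic in some adapted coordinates. Then $B=A^\kappa$.
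\end{lemma}

\begin{proof}
Along $H$ we have $dt\otimes\partial_t=\pi_H$, and $d\log(t/\alpha_H)$ is holomorphic. Thus $B-A^\kappa$ is holomorphic outside a set of codimension two, hence on $V$. Its coefficients have negative degree, so they vanish.
\end{proof}

\begin{remark}\label{rem:log}
Consider any bi-flat structure on $\Mreg$ with $E\in\C\cE$ such that the connections $\nabla^*+\nu*$ have logarithmic poles along the mirrors. By symmetry, the residue of each of them along $H$ has the form $d\alpha_H\otimes v$. Invariance under $G_H$ makes $v$ normal to $H$, and flatness makes $\alpha_H(v)$ constant. By Lemma~\ref{lem:polar}, the structure has the form \eqref{eq:log}.
\end{remark}

\begin{lemma}\label{lem:normal}
Let $D$ be a flat torsion free connection on the complement of a smooth divisor $s=0$. Suppose that it is the sum of a holomorphic connection and $s^{-1}ds\otimes ds\otimes v$, with $v$ holomorphic. Then $\delta=1+ds(v)$ is locally constant on the divisor. If $\delta\notin\Z$, there are local coordinates $(s',y_2,\dots,y_n)$ such that $s'/s$ is holomorphic and nonzero and the functions $(s')^\delta,y_2,\dots,y_n$ are flat.
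\end{lemma}

\begin{proof}
On the cotangent bundle $D$ has a logarithmic pole with residue $\omega\mapsto-\omega(v)\,ds$. Its eigenvalues $0$ and $1-\delta$ are constant by flatness. If $\delta\notin\Z$ the residue is nonresonant. There is then a holomorphic coframe $\omega_1,\dots,\omega_n$, with $\omega_1$ proportional to $ds$ along the divisor, such that $s^{\delta-1}\omega_1,\omega_2,\dots,\omega_n$ are parallel \cite[Chapter~II]{De}. These forms are closed because $D$ is torsion free. Write $\omega_j=dy_j$ for $j\ge2$. Termwise integration in $s$ gives $s^{\delta-1}\omega_1=d(s^\delta f)$ with $f$ holomorphic and nonzero, and we take $s'=sf^{1/\delta}$.
\end{proof}

\begin{corollary}\label{cor:normal}
If $\kappa_H\notin\Z$, then near a generic point of $H$ there are adapted coordinates in which $t^{1-\kappa_H},y_2,\dots,y_n$ are flat for $D^\kappa$. On $M$, with $s=t^{\ell_H}$, these functions are
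\begin{equation}\label{eq:normal}
s^{(1-\kappa_H)/\ell_H},\ y_2,\ \dots,\ y_n .
\end{equation}
If no $\kappa_H$ is an integer, then $D^\kappa$ is the only connection on $\Mreg$ that is invariant under dilations and has flat coordinates of the form \eqref{eq:normal} at the generic points of the discriminant.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:normal} on $V$. The group $G_H$ preserves the two eigenspaces of the local monodromy on flat functions. One is spanned by $t^{1-\kappa_H}$. The other is spanned by $1,y_2,\dots,y_n$, and $G_H$ acts trivially on it because it restricts injectively to $H$. So the coordinates are adapted. The last assertion follows from Lemma~\ref{lem:polar}.
\end{proof}

\subsection{Well generated groups}

Let $x_1,\dots,x_n$ be basic invariants of degrees $d_1\le\dots\le d_n$, and set $x'=(x_1,\dots,x_{n-1})$. The invariant polynomial vector fields on $V$ are the polynomial vector fields on $M$ tangent to the discriminant. They form a free module, and $n$ of them form a basis if and only if their determinant is a reduced equation of the discriminant \cite{OT}. The degrees of a homogeneous basis are the codegrees $d_1^*\ge\dots\ge d_{n-1}^*>d_n^*=0$. The next statement refines an observation that Orlik and Solomon \cite{OS} made from the classification.

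\begin{theorem}[{\cite[Theorem~2.4]{Be}}]\label{thm:Bessis}
The group $G$ is well generated if and only if $d_i+d_i^*=d_n$ for all $i$. In this case the module of invariant vector fields has a basis whose matrix in the frame $\partial_{x_i}$ is $M_0(x')+x_nM_1(x')$, where $M_1$ is triangular with nonzero constant diagonal.
\end{theorem}

In particular $d_{n-1}<d_n$ for these groups. The irreducible groups that are not well generated are $G(m,p,n)$ with $1<p<m$, together with $G_7,G_{11},G_{12},G_{13},G_{15},G_{19},G_{22},G_{31}$. Among them, only $G_{12},G_{22},G_{31}$ have a single orbit of mirrors. In rank at least three, the groups with more than one orbit are $G(m,p,n)$ with $p<m$, $G_{26}$ and $F_4$, and they have two \cite{LT}.

\section{Properties of the unit}\label{sec:unit}

Throughout this section $\sigma$ and $\tau$ are weights with $\bar\sigma\ne0$ and $\bar\tau=1$. We set $*=A^\sigma$ and $\nabla^*=D^\tau$, and we write $C_X$ for the operator $X*$.

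\subsection{The shift of the weights}

\begin{proposition}\label{prop:shift}
An invariant vector field $e$ on $\Vreg$ is the unit of a logarithmic structure with weights $\sigma,\tau$ if and only if $e*$ is invertible at one point and
\begin{equation}\label{eq:shift}
(\Lie_eD^\kappa)(X,Y)+D^\kappa_{X*Y}e=0
\end{equation}
for all $\kappa\in\tau+\C\sigma$. In this case
\begin{equation}\label{eq:det}
\det L=c\prod_H\alpha_H^{\sigma_H}\quad(c\ne0),\qquad\sigma_H\in\ell_H\Z .
\end{equation}
For a given $\kappa$, equation \eqref{eq:shift} holds if and only if $e(P)$ is flat for $D^{\kappa+\sigma}$ whenever $P$ is flat for $D^\kappa$.
\end{proposition}

\begin{proof}
For $\kappa=\tau-\nu\sigma$, the coefficients of $\nu^1$ and $\nu^0$ in \eqref{eq:shift} are the two equations \eqref{eq:KMS}. Assume them, and set $W=\nabla^*e$. Since the covariant derivative of $*$ is symmetric, the first equation gives
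\[
\nabla^*_XC_e=[W,C_X]-C_eC_X .
\]
The adjugate of $C_e$ commutes with $C_X$, so $X(\det C_e)=-\tr C_X\,\det C_e$. As $\tr C_X=\sum_H\sigma_H\alpha_H(X)/\alpha_H$, the function $\det C_e$ is a constant multiple of $\prod_H\alpha_H^{-\sigma_H}$. Thus $C_e$ is invertible everywhere if it is invertible somewhere, and Theorem~\ref{thm:KMS} applies. Since $\det L$ is single valued and invariant, its order along $H$ lies in $\ell_H\Z$.

If $P$ is flat for $D^\kappa$, the Lie derivative of $D^\kappa dP=0$ gives $D^\kappa d(eP)=dP\circ\Lie_eD^\kappa$. Moreover $(X*Y)(eP)=dP(D^\kappa_{X*Y}e)$. Hence $(D^{\kappa+\sigma}d(eP))(X,Y)$ is the value of $dP$ on the left side of \eqref{eq:shift}. This proves the last assertion.
\end{proof}

The left side of \eqref{eq:shift} is linear in $e$ and affine in $\kappa$. It is therefore enough to check the equation for generic $\kappa$.

\begin{lemma}\label{lem:mirror}
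Let $(\sigma,\tau,e)$ be a logarithmic structure and suppose that $\sigma_H\ne0$. Near a generic point of $H$ there are adapted coordinates in which
\[
e=t^{1-\sigma_H}\varphi\,\partial_t+\sum_j\psi_j\,\partial_{y_j},
\]
where $\varphi$ and $\psi_j$ are holomorphic and $\varphi\ne0$ on $H$. If $\sigma=\ell$, then $e$ is a polynomial vector field on $M$ of degree $-\bar\ell$.
\end{lemma}

\begin{proof}
Take $\kappa=\tau-\nu\sigma$ with $\nu$ generic, and use the coordinates of Corollary~\ref{cor:normal}. By \eqref{eq:dual} the operator $D^\kappa e=(\nu-Q)L^{-1}$ is invertible, so $e$ kills no nonconstant flat function. The functions $e(y_j)$ and $e(t^{1-\kappa_H})$ are flat for $D^{\kappa+\sigma}$ and have the same local monodromy as $y_j$ and $t^{1-\kappa_H}$. Now apply Corollary~\ref{cor:normal} to $\kappa+\sigma$. It shows that $e(y_j)$ is holomorphic and that $e(t^{1-\kappa_H})$ is $t^{1-\kappa_H-\sigma_H}$ times a holomorphic nonzero function. This gives the formula.

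If $\sigma=\ell$, the invariant function $e(x_i)$ has a pole of order less than $\ell_H$ along each $H$. It therefore has no pole. It is homogeneous of degree $d_i-\bar\ell$, since $[e,E]=e$.
\end{proof}

\subsection{The characters of the dual product}

Over a dense Zariski open subset of $\Mreg$ the characters of $*$ form an unramified covering. We call its connected components \emph{classes}. The multiplicity of a character is the dimension of the corresponding local factor of the algebra. We write $|I|$ for the number of characters of a class $I$ at a point, counted with multiplicity.

\begin{lemma}\label{lem:char}
Near a generic point of $H$ all characters are bounded if $\sigma_H=0$. If $\sigma_H\ne0$, exactly one is unbounded, and it differs from $\sigma_Hd\log\alpha_H$ by a bounded form. Let $\cH_I$ be the union of orbits formed by the mirrors whose unbounded character lies in the class $I$. Then
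\begin{equation}\label{eq:class}
|I|\,\bar\sigma=\sum_{H\in\cH_I}\sigma_H .
\end{equation}
Moreover, the product $*$ is generically semisimple.
\end{lemma}

\begin{proof}
The values of the characters on $X$ are the eigenvalues of $C_X$. They are locally bounded wherever $*$ is holomorphic. Let $\sigma_H\ne0$ and let $X$ be constant with $\alpha_H(X)\ne0$. Since $\pi_H$ has rank one, the polynomial $\alpha_H\det(\lambda-C_X)$ has holomorphic coefficients near a generic point of $H$. On $H$ it has degree exactly $n-1$ in $\lambda$. So $n-1$ eigenvalues are bounded, and the last is simple and unbounded. Its eigenprojection tends to $\pi_H$, so the corresponding character does not depend on $X$. The trace of $C_X$ gives its polar part.

Let $\theta_I$ be the sum of the characters in $I$, with multiplicity. The form $\theta_I-\sum_{H\in\cH_I}\sigma_Hd\log\alpha_H$ is single valued and locally bounded outside a set of codimension two. It is therefore holomorphic on $V$, and it vanishes because its coefficients have degree $-1$. Evaluation on $\cE$ gives \eqref{eq:class}. Since $\bar\sigma\ne0$, no $\cH_I$ is empty. Hence every class consists of characters of multiplicity one.
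\end{proof}

\begin{lemma}\label{lem:const}
Let $(\sigma,\tau,e)$ be a logarithmic structure. The diagonal entries $Q^i_i$ of $Q$ in canonical coordinates are constants that depend only on the class of $d\log u_i$. Any other unit with the same $\sigma$ has the form $\sum_ic_i\partial_{u_i}$, where the constants $c_i$ also depend only on the class.
\end{lemma}

\begin{proof}
The trace of $\nabla-\nabla^*$ is the form $\sum_iQ^i_i\,du_i/u_i$. It is closed because both connections are flat. Translating along $e$, we find that $\sum_iQ^i_i\,du_i/(u_i+\lambda)$ is closed for all small $\lambda$. Hence $dQ^i_i\wedge du_i=0$. Since $e(Q^i_i)=0$, the function $Q^i_i$ is locally constant on the covering. For the second assertion, two systems of canonical coordinates for the same product $*$ have the same logarithmic differentials.
\end{proof}

\subsection{Degeneration along a line}

Suppose that $n\ge3$. We call a line $\Lambda\subset V$ \emph{irreducible} if its pointwise stabilizer $G_\Lambda$ acts irreducibly on $\Lambda^\perp$. By Steinberg's theorem $G_\Lambda$ is a reflection group, and its mirrors are those that contain $\Lambda$. We set
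\[
\kappa_\Lambda=\frac1{n-1}\sum_{H\supset\Lambda}\kappa_H .
\]

\begin{proposition}\label{prop:line}
Let $(\sigma,\tau,e)$ be a logarithmic structure and let $\Lambda$ be an irreducible line.
\begin{enumerate}
\item[(i)] If $\sigma_\Lambda>0$, then $G_\Lambda$ has a logarithmic structure whose weights are the restrictions of $\sigma$ and of an element of $\tau+\C\sigma$.
\item[(ii)] If $\sigma_\Lambda<0$, then $\tau_\Lambda=1$.
\item[(iii)] If $\sigma_\Lambda<0$ and $G$ has two orbits of mirrors, then $\tau_H=1$ for every $H$ with $\sigma_H>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the points of $V=\Lambda\oplus\Lambda^\perp$ as $(y,q)$, and set $g_\varepsilon(y,q)=(y,\varepsilon q)$. We denote by $A_\Lambda^\kappa$, $D_\Lambda^\kappa$ and $\cE_\Lambda$ the objects attached to $G_\Lambda$ on $\Lambda^\perp$. We work on the connected set $\Omega$ where $y\ne0$ and $q$ lies on no mirror of $G_\Lambda$.

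\emph{Step 1. The limit of the dual structure.} On pairs of vectors in $\Lambda^\perp$ we have $g_\varepsilon^*A^\kappa=A_\Lambda^\kappa+O(\varepsilon)$. Also $(g_\varepsilon^*A^\kappa)(\cE,Y)=\bar\kappa Y$. Hence $g_\varepsilon^*A^\kappa$ is holomorphic at $\varepsilon=0$. Its value $A_0^\kappa$ there is determined by
\[
A_0^\kappa=A_\Lambda^\kappa\ \text{ on }\Lambda^\perp\times\Lambda^\perp,\qquad A_0^\kappa(\cE,Y)=\bar\kappa Y .
\]
Set $D_0^\kappa=\partial-A_0^\kappa$. This connection also satisfies \eqref{eq:hom}. Thus $\log y$ is flat for $D_0^\tau$. Similarly, if $f(q)$ is flat for $D_\Lambda^\kappa$ and homogeneous of degree $1-\kappa_\Lambda$, then
\begin{equation}\label{eq:limitflat}
P=y^{\kappa_\Lambda-\bar\kappa}f(q)
\end{equation}
is flat for $D_0^\kappa$.

\emph{Step 2. The leading term of the unit.} Let $\sigma_\Lambda\ne0$. By Lemma~\ref{lem:char}, the product $A_\Lambda^\sigma$ has $n-1$ distinct characters $\theta_i'$ at a generic point. Then $A_0^\sigma$ has the $n$ distinct characters
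\[
\theta_i=\theta_i'+(\bar\sigma-\sigma_\Lambda)\,d\log y\quad(i<n),\qquad\theta_n=\bar\sigma\,d\log y .
\]
The characters and idempotents of $g_\varepsilon^*A^\sigma$ are therefore holomorphic at $\varepsilon=0$. We number the canonical coordinates accordingly. The function $\varepsilon\partial_\varepsilon\log g_\varepsilon^*u_i$ is the value of the $i$th character on $\cE_\Lambda$. It tends to $\sigma_\Lambda$ for $i<n$ and to $0$ for $i=n$. Hence
\[
g_\varepsilon^*u_i=\varepsilon^{\sigma_\Lambda}\bigl(v_i+O(\varepsilon)\bigr)\quad(i<n),\qquad g_\varepsilon^*u_n=v_n+O(\varepsilon),
\]
where $v_i=y^{\bar\sigma-\sigma_\Lambda}u_i'(q)$ with $d\log u_i'=\theta_i'$, and $v_n=cy^{\bar\sigma}$ with $c\ne0$. It follows that
\[
g_\varepsilon^*e=\varepsilon^{-\sigma_\Lambda}\Bigl(\sum_{i<n}\partial_{v_i}+O(\varepsilon)\Bigr)+\partial_{v_n}+O(\varepsilon).
\]
The Laurent coefficients of $g_\varepsilon^*e$ in $\varepsilon$ are $G_\Lambda$-invariant holomorphic vector fields on all of $\Omega$. Let $e_0$ be the lowest one. By linearity it satisfies \eqref{eq:shift} for $D_0^\kappa$ and $A_0^\sigma$, for all $\kappa\in\tau+\C\sigma$. So $e_0$ takes the functions \eqref{eq:limitflat} to flat functions of $D_0^{\kappa+\sigma}$.

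\emph{Step 3. Proof of (i).} Here $e_0=y^{\sigma_\Lambda-\bar\sigma}e'$ with $e'=\sum_{i<n}\partial_{u_i'}$. Restricting the Hessian of $e_0(P)$ to $\Lambda^\perp$, we see that $e'(f)$ is flat for $D_\Lambda^{\kappa+\sigma}$. Since $\theta_i'(e')\ne0$ for all $i$, Proposition~\ref{prop:shift} shows that $e'$ is a unit for $G_\Lambda$.

\emph{Step 4. Proof of (ii).} Here $e_0=\partial_{v_n}$, which is a nonzero constant multiple of
\[
y^{-\bar\sigma}\bigl(\sigma_\Lambda\,y\partial_y-(\bar\sigma-\sigma_\Lambda)\cE_\Lambda\bigr).
\]
For $\kappa\in\tau+\C\sigma$, this field takes \eqref{eq:limitflat} to $\bar\sigma(\tau_\Lambda-1)y^{-\bar\sigma}P$. If $\tau_\Lambda\ne1$, then $f$ is flat for both $D_\Lambda^\kappa$ and $D_\Lambda^{\kappa+\sigma}$. Thus $df$ vanishes on the image of $A_\Lambda^\sigma$, which is all of $\Lambda^\perp$. This is absurd, since $f$ can be chosen nonconstant for generic $\kappa$.

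\emph{Step 5. Proof of (iii).} By \eqref{eq:dual} we have $Q^n_n=-du_n(\nabla^*_\eta e)$, where $\eta=u_n\partial_{u_n}$. We compute this constant at $\varepsilon=0$. Since $\log v_n$ is flat for $D_0^\tau$, we obtain
\[
Q^n_n=-v_n^2\,\partial_{v_n}\bigl(e_0(\log v_n)\bigr)=1 .
\]
Suppose that $\sigma_H>0$. Then $\sigma$ has opposite signs on the two orbits, so \eqref{eq:class} allows only one class. By Lemma~\ref{lem:const} all $Q^i_i$ equal $1$, and
\[
\tr(D^{\tau-\sigma}e)=\tr\bigl((\Id-Q)L^{-1}\bigr)=0 .
\]
Thus $e$ has zero divergence for the volume form \eqref{eq:vol} with $\kappa=\tau-\sigma$. By Lemma~\ref{lem:mirror} this divergence is $(1-\tau_H)\varphi\,t^{-\sigma_H}+O(t^{1-\sigma_H})$ near $H$. Hence $\tau_H=1$.
\end{proof}

\section{The case of well generated groups}\label{sec:well}

We obtain the natural connection as the limit of $D^\kappa$ for $x_n\to\infty$. For the trivial connection, the use of the dependence on $x_n$ goes back to Saito \cite{Sa} and underlies the constructions of \cite{KMS2,KMS}. Corollary~\ref{cor:normal} lets us apply it to all weights.

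\begin{theorem}\label{thm:exist}
Let $G$ be well generated. Then $\sigma=\ell$ and $e=\partial_{x_n}$ define a complete family. Its natural structures are polynomial on $M$, and their flat coordinates can be chosen to be basic invariants. Every logarithmic structure with $\sigma=\ell$ belongs to this family.
\end{theorem}

\begin{proof}
Set $h=d_n$ and $E=\cE/h$.

\emph{Step 1. Canonical coordinates.} In the notation of Theorem~\ref{thm:Bessis}, let $L$ be the endomorphism of $TM$ with matrix $x_n\Id+M_0M_1^{-1}$. Its image consists of fields tangent to the discriminant, and $\Delta=\det L$ is a reduced equation of the discriminant. Near a generic $x'$ we can write $\Delta=\prod_au_a$, where $u_a=x_n-\rho_a(x')$ and the $\rho_a$ are distinct. The form $du_a\circ(L-u_a)$ is independent of $x_n$, and it vanishes on $u_a=0$ by tangency. So it vanishes identically. The $du_a$ are thus eigenvectors with distinct eigenvalues, and the $u_a$ are local coordinates. They satisfy $e(u_a)=1$ and $E(u_a)=u_a$. We define $*$ by \eqref{eq:can}. It is a rational tensor on $M$, and $(\Lie_e*)(X,Y)=-e*X*Y$.

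\emph{Step 2. Partial fractions.} Let $\kappa$ be generic and let $\Gamma^k_{ij}$ be the Christoffel symbols of $D^\kappa$ in the coordinates $x$. By \eqref{eq:normal}, their polar part along $u_a=0$ has the form $u_a^{-1}du_a\otimes du_a\otimes v_a$. In particular $\Delta\Gamma^k_{ij}$ is a polynomial. Divide it by $\Delta$ as a polynomial in $x_n$. The quotient is homogeneous of degree $d_k-d_i-d_j$. This is less than $h$, and it is negative when $i=n$ or $j=n$. The quotients are therefore the Christoffel symbols of a polynomial connection $\nabla^\kappa$ with $\Lie_e\nabla^\kappa=0$ and $\nabla^\kappa e=0$. Expanding the remainder in partial fractions, we may take the $v_a$ independent of $x_n$. We obtain
\begin{equation}\label{eq:okubo}
D^\kappa_XY=\nabla^\kappa_XY+N(X*Y),\qquad N\partial_{u_a}=v_a,\qquad\Lie_eN=0 .
\end{equation}

\emph{Step 3. The product.} Taking $Y=E$ in \eqref{eq:okubo} gives $N=h^{-1}(1-\bar\kappa)\Id-\nabla^\kappa E$. Thus $N$ is polynomial. Its determinant has degree zero, so it equals its value $\prod_i(1-\bar\kappa-d_i)/h$ at the origin. For generic $\kappa$ this is nonzero, and $*=N^{-1}(D^\kappa-\nabla^\kappa)$ is holomorphic on $\Mreg$. At a generic point of a mirror $H$ exactly one $u_a$ vanishes, say $u_1$. Then $t=u_1^{1/\ell_H},u_2,\dots,u_n$ are adapted coordinates, and the polar part of $*$ is $\ell_H\,t^{-1}dt\otimes dt\otimes\partial_t$. Lemma~\ref{lem:polar} gives $*=A^\ell$. In particular $\bar\ell=h$.

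\emph{Step 4. The bi-flat structures.} By \eqref{eq:okubo},
\[
(\Lie_eD^\kappa)(X,Y)=-N(e*X*Y)=-D^\kappa_{X*Y}e .
\]
So \eqref{eq:shift} holds for generic $\kappa$, hence for all $\kappa$, and $(\ell,e)$ is a complete family. The connection $\nabla^\kappa$ and the operator $N$ are affine in $\kappa$, so \eqref{eq:okubo} also holds for all $\kappa$. By Theorem~\ref{thm:KMS} the natural connection is $\nabla^\tau$, which is polynomial. The natural product is holomorphic on $\Mreg$ and independent of $x_n$. It is therefore holomorphic on $M$, and polynomial by homogeneity.

The flat functions of $\nabla^\tau$ that vanish at the origin are entire. They form a space stable under dilations that maps isomorphically onto $T_0^*M$. A homogeneous basis of this space is a system of basic invariants. Finally, by Lemma~\ref{lem:mirror} any unit with $\sigma=\ell$ is a polynomial field of degree $-h$, hence a multiple of $\partial_{x_n}$.
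\end{proof}

In the converse we assume neither the form \eqref{eq:log} nor that $G$ is well generated.

\begin{theorem}\label{thm:converse}
Let $(\nabla,\circ,e)$ be a generically semisimple polynomial flat F-structure on $M$ with linear Euler field $E=\cE/c$. Suppose that the zero set of $\det L$ is the discriminant. Then $G$ is well generated, and the structure belongs to the family of Theorem~\ref{thm:exist}.
\end{theorem}

\begin{proof}
The polynomial $\prod_{i<j}(u_i-u_j)^2$ is nonzero and is killed by $e$. So $e$ is tangent to each component of its zero set. Along a trajectory of $e$, the function $\det L$ is a monic polynomial of degree $n$ in the time. Hence no such component lies in the discriminant. At a generic point of the discriminant the $u_i$ are therefore distinct. They are canonical coordinates there, and exactly one of them vanishes, say $u_1$. It follows that $\det L$ is reduced and, as in Step~3 above, that $*=A^\ell$.

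By \eqref{eq:dual} and \eqref{eq:can}, the connection $\nabla^*+\nu*$ satisfies the hypothesis of Lemma~\ref{lem:normal} with $s=u_1$ and $v=(\nu-Q)\partial_{u_1}$. For generic $\nu$ it has the form $D^\kappa$ by Corollary~\ref{cor:normal}. Thus the structure is logarithmic, with $\sigma=\ell$.

The polynomial fields $L\partial_{x_i}$ are tangent to the discriminant, since $du_1\circ L=u_1du_1$. Their determinant is reduced, so they form a basis of the module of invariant vector fields. The codegrees are therefore the numbers $c-d_i$. The smallest is zero, so $c=d_n$, and $G$ is well generated by Theorem~\ref{thm:Bessis}. The last assertion of Theorem~\ref{thm:exist} completes the proof.
\end{proof}

\section{The case of rank two}\label{sec:two}

\subsection{The data}

Let $n=2$. The image $\bar G$ of $G$ in $PGL(V)$ is not cyclic. It therefore has three orbits of lines with nontrivial stabilizer, of orders $r_1,r_2,r_3$, and $\sum_a1/r_a=1+2/|\bar G|$. Every orbit of mirrors is one of these. Let $w_a$ be the $r_a$th power of the product of the linear forms defining the $a$th orbit. The $w_a$ have degree $|\bar G|$ and transform under $G$ by a common character, and we can scale them so that
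\[
w_1+w_2+w_3=0
\]
(see \cite[Chapter~6]{LT}). A reflection fixes a line on which some $w_a$ is nonzero, so the $w_a$ are invariant. They identify $C=\mathbb P(V)/G$ with a projective line. We write $o_a\in C$ for the zero of $w_a$, and we call all other points of $C$ \emph{ordinary}.

We extend the weights by zero to the orbits that do not consist of mirrors, and we set
\[
s_a=\frac{\sigma_a}{r_a},\qquad\delta_a=\frac{1-\tau_a}{r_a}.
\]
The conditions $\bar\sigma\ne0$ and $\bar\tau=1$ become $\sum_as_a\ne0$ and $\sum_a\delta_a=1$. Moreover,
\begin{equation}\label{eq:nonmirror}
s_a=0\ \text{ and }\ \delta_a=1/r_a\quad\text{if the $a$th orbit does not consist of mirrors.}
\end{equation}

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{rllll}
\toprule
 & $s$ & $\delta$ & $u_1,\ u_2$ & $\epsilon_1,\ \epsilon_2$\\
\midrule
1 & $(1,1,0)$ & arbitrary & $w_1,\ -w_2$ & $\delta_1,\ \delta_2$\\
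2 & $(1,0,0)$ & $\delta_3=\frac12$ & $v_+,\ v_-$ & $\delta_1,\ \delta_1$\\
3 & $(2,0,0)$ & $\delta_2=\delta_3$ & $v_+^2,\ v_-^2$ & $\frac12\delta_1,\ \frac12\delta_1$\\
4 & $(2,1,1)$ & $\delta_2=\delta_3$ & $w_1^2,\ 4w_2w_3$ & $\frac12\delta_1,\ \delta_2$\\
5 & $(1,2,-1)$ & $(0,1,0)$ & $4w_1,\ w_2^2/w_3$ & $0,\ \frac12$\\
6 & $(1,2,0)$ & $(\frac16,\frac13,\frac12)$ & $(w_2-8w_1)\sqrt{-w_3}\pm(w_2+4w_1)^{3/2}$ & $\frac16,\ \frac16$\\
7 & $(1,3,0)$ & $(\frac16,\frac12,\frac13)$ & $27w_3^2+36w_2w_3+8w_2^2\pm\sqrt{w_3}\,(9w_3+8w_2)^{3/2}$ & $\frac16,\ \frac16$\\
8 & $(2,2,2)$ & $(\frac13,\frac13,\frac13)$ & $(w_1-w_2)(w_2-w_3)(w_3-w_1)\pm2(w_3^2-w_1w_2)^{3/2}$ & $\frac16,\ \frac16$\\
9 & $(1,1,4)$ & $(\frac16,\frac16,\frac23)$ & $(w_1-w_2)(w_3^2+32w_1w_2)\pm(w_3^2-16w_1w_2)^{3/2}$ & $\frac16,\ \frac16$\\
10 & $(k,k,0)$ & $(0,0,1)$ & $w_1^k,\ cw_2^k$ & $0,\ 0$\\
11 & $(k,0,0)$ & $(0,\frac12,\frac12)$ & $v_+^k,\ \pm v_-^k$ & $0,\ 0$\\
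\bottomrule
\end{tabular}
\medskip
\caption{The structures in rank two. Here $v_\pm=\sqrt{w_3}\pm\sqrt{-w_2}$, $k\in\Z\setminus\{0\}$, $c\in\C^*$ and $\delta_1+\delta_2+\delta_3=1$. The last column gives the constants of \eqref{eq:EPD2}.}
\label{tab:two}
\end{table}

\subsection{The theorem}

\begin{theorem}\label{thm:ranktwo}
Let $G$ be irreducible of rank two. Up to a renumbering of the three orbits, the logarithmic structures on $\Mreg$ are exactly the entries of Table~\ref{tab:two} that satisfy \eqref{eq:nonmirror} and for which $u_1+u_2$ is an invariant rational function on $V$. The functions $u_1,u_2$ are the canonical coordinates, so that $e=\partial_{u_1}+\partial_{u_2}$.
\end{theorem}

The condition on $u_1+u_2$ is automatic outside rows 2, 6 and 11.

\begin{proof}
\emph{Step 1. Two Fuchsian equations.} Let $\nu$ be generic. After division by a power of $w_1$, the homogeneous flat functions of $D^{\tau-\nu\sigma}$ are the solutions of a Fuchsian equation of second order on $C$. We record the exponents of the homogeneous functions themselves, measured in a local coordinate on $C$. The equation is nonsingular at the ordinary points, and its exponents at $o_a$ are
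\begin{equation}\label{eq:exponents}
0\quad\text{and}\quad\delta_a+\nu s_a .
\end{equation}
By the theorem of Riemann and Papperitz \cite[\S10.7]{WW}, these properties determine it.

Now let a logarithmic structure be given. It is generically semisimple by Lemma~\ref{lem:char}. The components of $\nabla^*_{\partial_{u_1}}\partial_{u_2}$ are invariant under $e$ and have degree $-1$ in $u$, so they are multiples of $1/(u_1-u_2)$. Hence the same flat functions are the solutions of degree $\nu$ in $u$ of
\begin{equation}\label{eq:EPD2}
(u_1-u_2)\,\partial_{u_1}\partial_{u_2}P=\epsilon_1\partial_{u_1}P-\epsilon_2\partial_{u_2}P
\end{equation}
for two constants $\epsilon_1,\epsilon_2$. This is a hypergeometric equation in $y=u_1/u_2$. Its exponents are $0$ and $\nu+\epsilon_i$ along $u_i=0$. Along $u_1=u_2$ they are $0$ and $\rho=1-\epsilon_1-\epsilon_2$. If $y$ is not single valued on $C$, then monodromy exchanges $u_1$ and $u_2$, and $\epsilon_1=\epsilon_2$.

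\emph{Step 2. Local conditions.} By \eqref{eq:det}, the product $u_1u_2$ is a multiple of $\prod_aw_a^{s_a}$. By Lemma~\ref{lem:char}, at $o_a$ one of the $u_i$ has order $s_a$ and the other has order zero. Thus
\[
J=\frac{(u_1+u_2)^2}{4u_1u_2}
\]
is a rational function on $C$ whose only poles are the $o_a$, with orders $|s_a|$. In particular $s_a\in\Z$ and $\deg J=\sum_a|s_a|$. Consider the quadratic differential
\[
\omega=(d\log y)^2=\frac{dJ^2}{J(J-1)} .
\]
It is the square of the difference of the two characters of $*$, so it is holomorphic at the ordinary points. At $o_a$ it has at most a double pole, with coefficient $s_a^2$. Hence $s$ determines $\omega$.

Suppose that $u_i$ has order $s_a\ne0$ at $o_a$, and let $i'$ be the other index. The exponents of \eqref{eq:EPD2} at $o_a$ are $0$ and $s_a(\nu+\epsilon_i)$ if $s_a>0$. They are $s_a\nu$ and $-s_a\epsilon_{i'}$ if $s_a<0$. Comparison with \eqref{eq:exponents} gives
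\begin{equation}\label{eq:poles}
\delta_a=s_a\epsilon_i\quad\text{if }s_a>0,\qquad\delta_a=\epsilon_{i'}=0\quad\text{if }s_a<0 .
\end{equation}
At a point where $J$ takes a finite value with multiplicity $j$, we have
\begin{equation}\label{eq:finite}
\begin{array}{l|ccc}
 & J=1 & J=0 & J\ne0,1\\ \hline
\text{order of }\omega & j-2 & j-2 & 2j-2\\
\text{exponents of \eqref{eq:EPD2}} & 0,\ \rho j/2 & 0,\ j/2 & 0,\ j
\end{array}
\end{equation}
At an ordinary point the exponents must be $0$ and $1$. So $\omega$ has no ordinary zeros outside $J=1$, and at the ordinary points of $J=1$ we have $j=2/\rho\ge2$. If $j=2$ at such a point, then $u_1,u_2$ are local coordinates there. Since $\nabla^*$ has no pole, this forces $\epsilon_1=\epsilon_2=0$.

\emph{Step 3. Enumeration.} Let $b$ be the number of nonzero $s_a$, and number these first. The orders of $\omega$ away from its $b$ double poles add up to $2b-4$. They are at least $-1$ at the remaining $o_a$ and at least $0$ elsewhere.

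Suppose first that $\epsilon_1=\epsilon_2=0$. Then $\rho=1$ and $\omega$ has no ordinary zeros, so $b\le2$. If $b=2$, then $y=c(w_1/w_2)^k$, and $s_1=s_2$ because $s_1+s_2\ne0$. This is row 10. If $b=1$, then $\omega$ has simple poles at $o_2$ and $o_3$, and $y=c(v_+/v_-)^k$. Since $J(o_2)\in\{0,1\}$, we have $c=\pm1$. This is row 11.

Suppose now that $(\epsilon_1,\epsilon_2)\ne(0,0)$. The ordinary zeros of $\omega$ are then exactly the ordinary points of $J=1$, and they have a common multiplicity $j\ge3$. If $\omega$ has odd order somewhere, then $y$ is two valued. In that case $\epsilon_1=\epsilon_2\ne0$, and \eqref{eq:poles} shows that all $s_a\ge0$. There are five cases.

(a) $b=1$. Then $\omega$ has simple poles at $o_2,o_3$ and no zeros. The fiber $J=1$ consists of one or both of these points, with multiplicity one. So $s_1$ is $1$ or $2$, and we obtain rows 2 and 3.

(b) $b=2$ and $\omega$ has no further zeros or poles. As above $s_1=s_2=k$ and $y=c(w_1/w_2)^k$. The equation $y=1$ has no ordinary solution, so $k=\pm1$ and $c=-1$. For $k=-1$ both $u_i$ have a pole, and \eqref{eq:poles} gives $\epsilon_1=\epsilon_2=0$. So $k=1$, which is row 1.

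(c) $b=2$ and $\omega$ has a simple pole at $o_3$ and one simple zero. Then $j=3$ and $\epsilon_1=\epsilon_2=\frac16$. The degree $s_1+s_2$ of $J$ is $3$ if $J(o_3)=0$ and $4$ if $J(o_3)=1$. Moreover $s_1\ne s_2$, since otherwise $\omega$ would be as in (b). We obtain rows 6 and 7.

(d) $b=3$ and $\omega$ has a double zero. Then $j=4$ and $\epsilon_1+\epsilon_2=\frac12$. The form $d\log y$ is rational with integer residues, so $y$ is rational. It has degree two, it has three zeros and poles in all, and $y-1$ has a double zero. After renumbering, $y=w_1^2/(4w_2w_3)$. Each of the factors $w_1^2,w_2^{-1},w_3^{-1}$ comes either from $u_1$ or from $u_2^{-1}$. Neither $u_i$ is constant, and by \eqref{eq:poles} at most one has a pole. This leaves row 4 and, after another renumbering, row 5.

(e) $b=3$ and $\omega$ has two simple zeros. Then $j=3$, $\epsilon_1=\epsilon_2=\frac16$ and $s_1+s_2+s_3=6$. For $s=(1,2,3)$ we would have $\omega=(d\log(w_1w_2^2w_3^{-3}))^2$, which has a double zero. This leaves rows 8 and 9.

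In each of these five cases $\omega$, together with a point where $y=1$, determines $y$ up to inversion. Since $u_1u_2$ is known, the pair $u_1,u_2$ is determined up to order and a common factor. The next step shows that the functions in the table have the required $\omega$ and the required fiber $J=1$. The columns for $\delta$ and $\epsilon$ follow from \eqref{eq:poles} and \eqref{eq:finite}.

\emph{Step 4. Existence.} In every row $u_1u_2$ is a multiple of $\prod_aw_a^{s_a}$. Indeed $v_+v_-=-w_1$, and in rows 6 to 9 expansion gives
\[
u_1u_2=-27w_1w_2^2,\qquad-64w_1w_2^3,\qquad-27w_1^2w_2^2w_3^2,\qquad108w_1w_2w_3^4 .
\]
At each $o_a$ at most one $u_i$ has nonzero order. The formulas show that $J$ and $J-1$ have no simple zeros at ordinary points, so $\omega$ has no ordinary poles. In rows 4 and 5 the difference $u_1-u_2$ is $(w_2-w_3)^2$ and $-(w_1-w_3)^2/w_3$. In rows 6 to 9 its zeros can be read off from the table. In every row, the zeros of $\omega$ on $J=1$ and its poles already have total order $-4$, so $\omega$ has no other zeros.

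Take $\epsilon_1,\epsilon_2$ from the last column. They are equal whenever $y$ is two valued, so \eqref{eq:EPD2} defines a Fuchsian equation on $C$. By \eqref{eq:finite} its exponents at the ordinary points are $0$ and $1$. No logarithm occurs there, because either the image point is nonsingular for \eqref{eq:EPD2} or $\rho\in\{\frac12,\frac23\}$. By the computations of Step~2 its exponents at $o_a$ are \eqref{eq:exponents}. It is therefore the equation of $D^{\tau-\nu\sigma}$.

The field $e=\partial_{u_1}+\partial_{u_2}$ is rational and invariant, since it is determined by $u_1+u_2$ and $u_1u_2$. It preserves the solutions of \eqref{eq:EPD2} and lowers $\nu$ by one. So it takes flat functions of $D^\kappa$ to flat functions of $D^{\kappa+\sigma}$ for generic $\kappa\in\tau+\C\sigma$. In particular it is holomorphic on $\Vreg$. As \eqref{eq:EPD2} does not depend on $\nu$, we have $\partial_{u_1}*\partial_{u_2}=0$. Hence $*$ is given by \eqref{eq:can}, and $e*$ is generically invertible. Proposition~\ref{prop:shift} completes the proof.
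\end{proof}

\begin{corollary}\label{cor:two}
A group of rank two with at least two orbits of mirrors has a complete family. The groups $G_{12}$ and $G_{22}$ have no logarithmic structure. For $A_2$ and $G_4$, every logarithmic structure has $\sigma=\ell$.
\end{corollary}

\begin{proof}
The first assertion follows from row 1. If only the first orbit consists of mirrors, only rows 2, 3 and 11 can occur. By \eqref{eq:nonmirror} they require $r_3=2$, $r_2=r_3$ and $r_2=r_3=2$, respectively. The pair $\{r_2,r_3\}$ is $\{3,4\}$ for $G_{12}$ and $\{3,5\}$ for $G_{22}$. For $A_2$ and $G_4$ it is $\{2,3\}$, so only row 2 occurs, and $\sigma=r_1=\ell$.
\end{proof}

\section{The case of higher rank}\label{sec:higher}

We now prove Theorem~\ref{thm:class} for $n\ge3$. Recall from \eqref{eq:det} that $\sigma$ takes integer values.

\subsection{Groups with a single orbit}

\begin{proposition}\label{prop:one}
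Let $n\ge3$ and suppose that the mirrors form one orbit. If $G$ is well generated, its only logarithmic structure is that of Theorem~\ref{thm:exist}. The group $G_{31}$ has none.
\end{proposition}

\begin{proof}
The diagrams of \cite{BMR} show that $G$ has a parabolic subgroup of type $A_2$ or $G_4$. Let $U\ne V$ be the span of the normal lines of an irreducible parabolic subgroup. Since $G$ is irreducible, some mirror has a normal line that is neither contained in $U$ nor orthogonal to it. Adding this mirror gives an irreducible parabolic subgroup whose rank is larger by one. We thus obtain a chain of such subgroups that starts with $A_2$ or $G_4$ and ends with the stabilizer of an irreducible line $\Lambda$.

The weight $\tau$ is a positive constant. Compress the identity $\sum_H\tau_H\pi_H=\Id$ to $\Lambda^\perp$ and take the trace. Some mirror that does not contain $\Lambda$ contributes a positive term, so $\tau_\Lambda<1$. By Proposition~\ref{prop:line}(ii), the constant $\sigma$ is positive. We can then apply Proposition~\ref{prop:line}(i) along the whole chain, and Corollary~\ref{cor:two} gives $\sigma=\ell$.

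If $G$ is well generated, we conclude by Theorem~\ref{thm:exist}. The group $G_{31}$ has rank $4$ and $60$ mirrors with $\ell_H=2$, so $\bar\ell=30$. By Lemma~\ref{lem:mirror} the unit would be a polynomial field on $M$ of degree $-30$. No such field is nonzero, since $d_4=24$.
\end{proof}

\subsection{\texorpdfstring{The groups $G(m,p,n)$}{The groups G(m,p,n)}}

Let $p<m$. We use the notation \eqref{eq:F}. For a weight $\kappa=(\kappa_0,\kappa_1)$ define $\mu$ and $\mu_0$ by
\[
\kappa_1=2\mu,\qquad1-\kappa_0=m(1-\mu-\mu_0).
\]
Then $\bar\kappa=\kappa_0+m(n-1)\mu$ and $1-\bar\kappa=m(1-\mu_0-n\mu)$. As in \cite[Section~4.2]{AL26}, summation over the $m$ mirrors $p_i=\zeta p_j$ gives
\begin{equation}\label{eq:mixed}
A^\kappa(\partial_{z_i},\partial_{z_j})=-\mu\,\frac{\partial_{z_i}-\partial_{z_j}}{z_i-z_j}\qquad(i\ne j).
\end{equation}
By \eqref{eq:hom}, a function of degree $1-\bar\kappa$ is therefore flat for $D^\kappa$ if and only if
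\begin{equation}\label{eq:EPD}
(z_i-z_j)\,\partial_{z_i}\partial_{z_j}P=\mu\,(\partial_{z_i}P-\partial_{z_j}P)\qquad(i\ne j).
\end{equation}

\begin{proposition}\label{prop:Gmpn}
For $n\ge3$ and $p<m$, the logarithmic structures of $G(m,p,n)$ are those of Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
\emph{Step 1. The case $\sigma_1=0$.} The characters are $\sigma_0\,d\log p_j$, so $u_j=c_jp_j^{\sigma_0}$. The invariance of $\sum_ju_j$ forces $\sigma_0=mk$ with $k\in\Z\setminus\{0\}$, and $u_j=z_j^k$ up to a common factor. By \eqref{eq:mixed}, the component of $\nabla^*_{\partial_{u_i}}\partial_{u_j}$ along $\partial_{u_i}$ is
\[
\frac{\tau_1}{2k\,z_j^{k-1}(z_i-z_j)} .
\]
It depends only on $u_i,u_j$ and must be invariant under $e$. So it is a multiple of $1/(z_i^k-z_j^k)$, and either $k=1$ or $\tau_1=0$.

Conversely, for $k=1$ the field $\sum_j\partial_{z_j}$ preserves the solutions of \eqref{eq:EPD} and lowers the degree by $m=\bar\sigma$. For $\tau_1=0$ the flat functions are spanned by $1$ and the $p_j^{1-\kappa_0}$, and $\sum_jz_j^{1-k}\partial_{z_j}$ takes the latter to multiples of $p_j^{1-\kappa_0-\sigma_0}$. In both cases Proposition~\ref{prop:shift} applies.

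\emph{Step 2. Existence for $\sigma=(m(1-k),2)$ with $-1\le k\le n-1$.} The integrals
\[
P=\int_\gamma z^{-\mu_0}F(z)^{-\mu}\,dz
\]
over closed twisted cycles $\gamma$ have degree $1-\bar\kappa$ and satisfy \eqref{eq:EPD}. If none of $\mu,\mu_0,\mu_0+n\mu$ is an integer, they span a space of dimension $n$ \cite{DM}. They then give all homogeneous flat functions of $D^\kappa$. Adding $\sigma$ to $\kappa$ replaces $(\mu,\mu_0)$ by $(\mu+1,\mu_0-k)$.

For $k\ge0$ let $e=\partial_{a_{n-k}}$. Then $e(F)=z^k$, and
\[
e(P)=-\mu\int_\gamma z^{k-\mu_0}F^{-\mu-1}dz
\]
is flat for $D^{\kappa+\sigma}$. Thus \eqref{eq:shift} holds for all $\kappa$. For $k=-1$ set $\lambda=zF$, and define $e$ by $e(\lambda)=1-\lambda'/a_n$. Up to sign this is the field in Table~\ref{tab:main}. The condition $\tau_1=2/(n+1)$ says that $\tau+\C\sigma$ is the line $\mu_0=\mu$. On this line the integrand is $\lambda^{-\mu}$, and
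\[
e(\lambda^{-\mu})=-\mu\lambda^{-\mu-1}-a_n^{-1}\partial_z(\lambda^{-\mu}).
\]
The last term integrates to zero, so \eqref{eq:shift} holds on the line.

It remains to see that $e*$ is invertible. For generic $F$ the polynomial $zF'-kF$ has $n$ distinct roots $\xi$, and $F(\xi)\ne0$. Each root defines a form $\theta_\xi(X)=(XF)(\xi)/F(\xi)$ with $\theta_\xi(\partial_{z_j})=1/(z_j-\xi)$. By \eqref{eq:mixed} it is multiplicative on the pairs $\partial_{z_i},\partial_{z_j}$ with $i\ne j$. Also $\theta_\xi(\cE)=m(n-k)=\bar\sigma$. So the $\theta_\xi$ are the $n$ characters of $*$, and $\theta_\xi(e)=\xi^k/F(\xi)\ne0$, where $\xi^0=1$.

\emph{Step 3. If $\sigma_1\ne0$, then $\sigma_1=2$.} Let $\Lambda'$ be the line $p_1=\dots=p_n$ and let $\Lambda''$ be the line $p_1=\dots=p_{n-1}=0$. Their stabilizers are $\mathfrak S_n$ and $G(m,p,n-1)$, and
\[
\kappa_{\Lambda'}=\tfrac n2\kappa_1,\qquad\kappa_{\Lambda''}=\kappa_0+\tfrac{m(n-2)}2\kappa_1=\bar\kappa-\tfrac m2\kappa_1 .
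\]
Suppose that $\sigma_1<0$. Proposition~\ref{prop:line}(ii) for $\Lambda'$ gives $\tau_1=2/n$. If $\sigma_0>0$, part (iii) gives $\tau_0=1$. If $\sigma_0\le0$, part (ii) gives $\tau_{\Lambda''}=1$. Since $\bar\tau=1$, either equation implies $\tau_1=0$, a contradiction. So $\sigma_1>0$. We apply part (i) to $\Lambda'$. Proposition~\ref{prop:one}, or Corollary~\ref{cor:two} when $n=3$, then gives $\sigma_1=2$.

\emph{Step 4. The values of $k$.} Write $\sigma=(m(1-k),2)$ with $k$ rational. We show that $k\in\{-1,0,\dots,n-1\}$, and that for $k=-1$ the line $\tau+\C\sigma$ is $\mu_0=\mu$. We argue by induction on $n\ge2$. For $n=2$ we consider only weights that are constant on the mirrors $p_1=\zeta p_2$.

Let $n=2$. If $p$ is odd, the lines $p_1=\zeta p_2$ form an orbit with $r=2$, the coordinate lines form one with $r=m$, and the third orbit has $r=2$ and contains no mirrors. So $s=(1,1-k,0)$ and $\delta_3=\frac12$. If $p$ is even, the lines $p_1=\zeta p_2$ form two orbits with $r=2$, and the coordinate lines have $r=m/2$. So $s=(1,1,2-2k)$. In both cases Table~\ref{tab:two} gives $k\in\{-1,0,1\}$. For $k=-1$, rows 6 and 9 give $(1-\tau_1)/2=\frac16$, so $\mu=\mu_0=\frac13$ at $\tau$.

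Let $n\ge3$, and consider $\sigma_{\Lambda''}=m(n-1-k)$. If it is negative, parts (ii) and (iii) of Proposition~\ref{prop:line} give both $\tau_1=0$ and $\tau_1=1$. If it is zero, then $k=n-1$. If it is positive, part (i) and the induction hypothesis give the claim, since the equation $\mu_0=\mu$ does not involve $n$.

\emph{Step 5. Uniqueness of the unit.} If there is one class of characters, the unit is unique up to a factor by Lemma~\ref{lem:const}. Otherwise there are two classes, one for each orbit. For the class $I$ of the coordinate hyperplanes, \eqref{eq:class} reads $|I|(n-k)=n(1-k)$, which forces $k=0$. Both classes are then stable under $G(m,1,n)$. By Lemma~\ref{lem:const} any unit is obtained from $\partial_{a_n}$ by rescaling its components on the two classes, so it is invariant under $G(m,1,n)$. For this group $\sigma=\ell$, and Theorem~\ref{thm:exist} shows that the unit is a multiple of $\partial_{a_n}$.
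\end{proof}

\subsection{\texorpdfstring{The groups $G_{26}$ and $F_4$}{The groups G26 and F4}}

Orlik and Solomon \cite{OS2} showed that the orbit spaces of $G_{26}$ and $B_3=G(2,1,3)$ are isomorphic, by a map that identifies the discriminants and rescales the degrees by the factor $3$. It was observed in \cite{ALrefl} that the two polynomial families coincide. The same is true of all logarithmic structures.

\begin{proposition}\label{prop:G26}
This isomorphism identifies the logarithmic structures of $G_{26}$ with those of $B_3$, and complete families with complete families.
\end{proposition}

\begin{proof}
Let $\kappa$ and $\kappa'$ be weights of the two groups such that $(1-\kappa_H)/\ell_H=(1-\kappa'_{H'})/2$ on corresponding components of the discriminant. By Corollary~\ref{cor:normal}, the connections $D^\kappa$ and $D^{\kappa'}$ correspond for generic $\kappa$. Both are affine in $\kappa$, so they correspond for all $\kappa$. Taking differences identifies the products $A^\sigma$ as well.
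\end{proof}

\begin{proposition}\label{prop:F4}
The logarithmic structures of $F_4$ form three complete families, with $\sigma=(2,2)$, $(2,0)$ and $(0,2)$.
\end{proposition}

\begin{proof}
Write a weight as $(\kappa_1,\kappa_2)$, so that $\bar\kappa=3(\kappa_1+\kappa_2)$. A linear map normalizing $F_4$ exchanges the two orbits, so we may assume that $\sigma_1\ge\sigma_2$. There are two lines $\Lambda_1,\Lambda_2$ with stabilizer isomorphic to $B_3$, and
\[
\kappa_{\Lambda_1}=2\kappa_1+\kappa_2,\qquad\kappa_{\Lambda_2}=\kappa_1+2\kappa_2 .
\]
Suppose that $\sigma_{\Lambda_2}<0$. Proposition~\ref{prop:line}(ii) and $\bar\tau=1$ give $\tau=(-\frac13,\frac23)$. If $\sigma_1>0$, this contradicts part (iii). If $\sigma_1\le0$, then $\sigma_{\Lambda_1}<0$, and $\tau_{\Lambda_1}=0$ contradicts part (ii). Hence $\sigma_1+2\sigma_2\ge0$. As $\sigma\ne0$, it follows that $\sigma_1>0$ and $\sigma_{\Lambda_1}>0$. Part (i) and Proposition~\ref{prop:Gmpn} for $B_3$ give $\sigma_1=2$. Then $\sigma_2$ is even and $-1\le\sigma_2\le2$, so $\sigma_2\in\{0,2\}$.

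The case $\sigma=(2,2)$ is Theorem~\ref{thm:exist}. Let $\sigma=(2,0)$. There is one class of characters, so there is at most one unit up to a factor. The first orbit is the set of mirrors of a normal subgroup $D_4\subset B_4\subset F_4$. Let $e=\partial_{a_3}$ be the unit of the complete family of $B_4$ with $k=1$, whose product is $A^\sigma$. It spans the space of polynomial fields of degree $-6$ on $V/D_4$, so $F_4$ acts on it by a character. The conjugates of $B_4$ generate $F_4$, so this character is trivial.

Equation \eqref{eq:shift} is affine in $\kappa$ and makes sense for any function $\kappa$ on $\cH$. It holds for all weights of $B_4$, extended by zero. Since $e$ and $*$ are invariant under $F_4$, it holds for the weights of the three conjugates of $B_4$. The second orbit of $F_4$ is the disjoint union of their three sets of coordinate hyperplanes. Hence \eqref{eq:shift} holds for every weight of $F_4$.
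\end{proof}

Propositions~\ref{prop:one}, \ref{prop:Gmpn}, \ref{prop:G26} and~\ref{prop:F4} cover all irreducible groups of rank at least three. Together with Theorem~\ref{thm:ranktwo} they prove Theorem~\ref{thm:class}.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
(i) Theorem~\ref{thm:exist} gives a complete family for the well generated groups. Proposition~\ref{prop:Gmpn} gives one for $G(m,p,n)$ with $p<m$ and $n\ge3$. Corollary~\ref{cor:two} gives one for the groups of rank two with more than one orbit. The remaining groups are $G_{12},G_{22},G_{31}$. They have no logarithmic structure by Corollary~\ref{cor:two} and Proposition~\ref{prop:one}.

(ii) In view of Theorems~\ref{thm:exist} and~\ref{thm:converse}, it suffices to show that the members of a polynomial complete family satisfy the hypotheses of Theorem~\ref{thm:converse}. They are generically semisimple by Lemma~\ref{lem:char}. By \eqref{eq:det}, it remains to exclude that $\sigma_H=0$ for some $H$. In that case $L$ is invertible at a generic point of the image of $H$, so $\nabla^*$ is holomorphic on $M$ there by \eqref{eq:dual}. Its parallel volume form \eqref{eq:vol} then has the same order along $H$ as $dx_1\wedge\dots\wedge dx_n$. This gives $\tau_H=1-\ell_H$ for every member of the family. But $\sigma\ne0$, so there is a second orbit of mirrors, and $\tau_H$ takes all complex values in a complete family. This contradiction completes the proof.
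\end{proof}

\end{document}
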